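\documentclass{amsart}

\usepackage{geometry, amssymb}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fac}{fac}

\title[Grothendieck and Maurey constants for Lipschitz maps]{On the Grothendieck and Maurey constants\\ for Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For every pair of Banach spaces $E,F$, we determine up to a universal factor the largest Lipschitz $p$-summing norm of a $1$-Lipschitz map from $E$ to $F$. It is comparable to the smaller of the $p$-summing norms of the two identity operators. We prove the analogous estimate for factorization through subsets of a Hilbert space, or of any infinite-dimensional superreflexive space. This identifies all the pairs for which the theorems of Grothendieck and Maurey have a Lipschitz version: every Lipschitz map is Lipschitz $p$-summing only if $E$ or $F$ is finite-dimensional, and every Lipschitz map factors through a subset of a Hilbert space only if $E$ or $F$ is isomorphic to a Hilbert space. We also obtain the exact asymptotics $\sqrt{\pi n/2}$ and $\sqrt{n}$ for the two Lipschitz Grothendieck constants in dimension $n$.
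\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Foreword}
Let $E$ and $F$ be real Banach spaces, both different from $\{0\}$, and let $1\le p<\infty$. Following Farmer and Johnson \cite{FJ}, the {\it Lipschitz $p$-summing norm} $\pi_p^L(f)$ of a map $f:E\to F$ is the least $K\in[0,+\infty]$ such that
\[
\sum_m c_m\,\|f(z_m)-f(z'_m)\|^p\le K^p\,\sup_{g}\,\sum_m c_m\,|g(z_m)-g(z_m')|^p,
\]
for all finite families of points $z_m,z_m'\in E$ and weights $c_m\ge 0$. The supremum is taken over the $1$-Lipschitz functions $g:E\to\mathbb{R}$. For a linear map, this is the usual $p$-summing norm \cite[Theorem 2]{FJ}.

Given a third Banach space $Z$, we denote by $\fac_Z(f)$ the infimum of the constants $K>0$ with the following property: for every finite set $S\subseteq E$ there is $G:S\to Z$ such that
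\begin{equation}
\label{fac}
\frac{1}{K}\,\|f(z)-f(z')\|\le \|G(z)-G(z')\|\le \|z-z'\|,\qquad \mbox{ for every } z,z'\in S.
\end{equation}
For $Z=\ell_2$, this quantity is finite exactly when $f$ {\it factors through a subset of a Hilbert space} by means of two Lipschitz maps (see Lemma \ref{lm:ultra}, and \cite{CD} for this notion). The subject of this paper is the pair of sharp constants
\[
\mathfrak{g}_p(E,F)=\sup_{f:E\to F}\Big\{\pi_p^L(f)\, :\, \Lip(f)\le 1\Big\},\qquad \mathfrak{f}_Z(E,F)=\sup_{f:E\to F}\Big\{\fac_Z(f)\, :\, \Lip(f)\le 1\Big\}.
\]
If only linear maps are allowed, these suprema are finite for many pairs of infinite-dimensional spaces. By {\it Grothendieck's theorem}, every operator from $L_1$ to a Hilbert space is $1$-summing, and every operator from a space of continuous functions to a Hilbert space or to $L_1$ is $2$-summing. By the theorems of {\it Kwapie\'n and Maurey}, every operator from a space of type $2$ to a space of cotype $2$ factors through a Hilbert space. See \cite[Chapters 3, 11 and 12]{DJT}.

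Whether results of this kind hold for Lipschitz maps is a question that goes back to Johnson and Lindenstrauss \cite{JL} for Maurey's theorem, and to Farmer and Johnson \cite[Section 4]{FJ} for Grothendieck's theorem. We consider the problem in its general form: {\it for which pairs $(E,F)$ are the two constants finite, and how large are they?}

\subsection{Main results}
Each constant has an obvious upper bound. Let $\pi_p(E)$ be the $p$-summing norm of the identity of $E$. Let $c_Z(E)$ be the least distortion with which the finite-dimensional subspaces of $E$ embed linearly into $Z$ (see Section \ref{sec:2}). By using only the domain of $f$, or only its target, we get
\begin{equation}
\label{trivial}
\mathfrak{g}_p(E,F)\le \min\big\{\pi_p(E),\pi_p(F)\big\},\qquad \mathfrak{f}_Z(E,F)\le \min\big\{c_Z(E),c_Z(F)\big\}.
\end{equation}
We prove that these bounds can {\it never} be improved by more than a universal factor. Theorem \ref{thm:summing} states that, for all $E,F$ and all $1\le p<\infty$,
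\begin{equation}
\label{main1}
\mathfrak{g}_p(E,F)\ge \frac{1}{19}\,\min\big\{\pi_p(E),\pi_p(F)\big\}.
\end{equation}
Theorem \ref{thm:factor} states that, for all $E,F$ and every infinite-dimensional superreflexive space $Z$,
\begin{equation}
\label{main2}
\mathfrak{f}_Z(E,F)\ge \frac{1}{400}\,\min\big\{c_Z(E),c_Z(F)\big\}.
\end{equation}
This gives a complete answer to the question of finiteness (Corollary \ref{coro:all}):
\begin{itemize}
\item[(i)] between any two infinite-dimensional Banach spaces, there is a Lipschitz map which is not Lipschitz $p$-summing for any $p<\infty$;
\vskip.1cm
\item[(ii)] between any two Banach spaces, neither of which is isomorphic to a Hilbert space, there is a Lipschitz map which does not factor through a subset of a Hilbert space.
\end{itemize}
In both cases the map is defined on the whole space. Statement (ii) covers the pair $(C([0,1]),L_1)$ of Grothendieck's factorization theorem, as well as spaces whose $n$-dimensional subspaces depart from the Euclidean ones arbitrarily slowly.

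For $E=\ell_q^n$ the first estimate is more precise: the bound \eqref{trivial} is attained up to an {\it additive} error of at most $3$. For the two Grothendieck constants, whose linear counterparts are bounded in $n$, Corollary \ref{coro:asymptotics} gives
\[
\lim_{n\to\infty}\frac{\mathfrak{g}_1(\ell_1^n,\ell_2)}{\sqrt{n}}=\sqrt{\frac{\pi}{2}}\qquad \mbox{ and }\qquad \sqrt{n-3}\le \mathfrak{g}_2(\ell_\infty^n,\ell_2)\le \sqrt{n}.
\]

\subsection{A note on earlier results and on the method}
There are positive results in both directions of research. Farmer and Johnson \cite{FJ} proved a Grothendieck theorem for maps defined on metric trees. The extension part of Maurey's theorem holds for Lipschitz maps from subsets of $L_q$ to $L_s$, when $1<s\le 2\le q<\infty$, by the work of Ball \cite{Ba} and of Naor, Peres, Schramm and Sheffield \cite{NPSS}.

The results closest to ours are counterexamples for particular pairs. Naor and Young \cite{NY} used the geometry of the Heisenberg group to show that the factorization part of Maurey's theorem fails for the pairs $(\ell_q,\ell_1)$, with $q>2$. They also describe a counterexample based on the Laakso graphs and on a non-classical Banach space. Very recently, Pellegrino and Teixeira \cite{PT} disproved the two Grothendieck statements singled out in \cite{FJ}, which concern maps from $L_1$ and from $C(K)$ to a Hilbert space. Their counterexamples are smooth and have relatively compact range.

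The failure of the Lipschitz statements for those pairs is thus due to these authors. Our contribution consists of \eqref{main1} and \eqref{main2}, which cover all pairs and all exponents and have the optimal size. To the best of our knowledge, both estimates are new. We do not use the results of \cite{NY} or \cite{PT}.
\vskip.2cm\noindent
Let us describe the proof. Call two points $(x,y)$ and $(x',y')$ of $E\times F$ {\it compatible} if
\[
\|y-y'\|\le \|x-x'\|.
\]
A set in which all pairs are compatible is the graph of a $1$-Lipschitz map. We show that, at the price of three dimensions of $E$, an {\it arbitrary} finite set $A\subseteq E\times F$ is as good as a graph. Namely, there is a Lipschitz map $f$ whose increments reproduce all the compatible pairs of $A$, at many different places. Moreover, every Lipschitz map from $E$ to a superreflexive space behaves, on some family of these copies, almost like a single function on $A$. Any two points of $E\oplus_\infty F$ are joined by a geodesic made of two compatible steps. Thus an estimate valid for all Lipschitz maps becomes, after differentiation, a linear estimate on $E\oplus_\infty F$. There the two spaces decouple, and the minimum in \eqref{trivial} appears.

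\begin{remark}[Origin of the technique]
Sections \ref{sec:3} and \ref{sec:4} adapt the method of OpenAI's negative solution \cite{OAI} of the Lang--Plaut problem. The following ideas come from that paper: sheets lying over periodically coloured strips, aspect ratios which recur at infinitely many scales, and the lexicographic maximization of partial derivatives, which makes the offset between two sheets almost constant along a strip. In \cite{OAI} the strips lie in a plane and any two colours cross. Here we need a third direction, so that only prescribed pairs of colours meet. We also need to build a map on the whole space with almost no loss in the Lipschitz constant, and to allow infinite-dimensional targets. The passage from Lipschitz to linear inequalities by differentiation or averaging is classical, see \cite{BL, FJ, JMS}.
\end{remark}

\subsection{Some open issues}
We do not know whether \eqref{main2} holds when $Z$ is not superreflexive, the first case to consider being $Z=L_1$. Uniform convexity is essential in Lemma \ref{lm:lex}.

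The factors $19$ and $400$ have not been optimized. In particular, we do not know whether $\mathfrak{g}_2(\ell_\infty^n,\ell_2)=\sqrt{n}$ for large $n$.

Finally, our argument uses compactness, and gives no bound on the number of points needed to detect a large value of $\pi_p^L(f)$ or $\fac_Z(f)$. It would be interesting to find the sharp dependence on this number.

\subsection{Plan of the paper}
Section \ref{sec:2} fixes the notation, states the known results that we use, and proves three elementary lemmas. In Section \ref{sec:3} we associate a Lipschitz map with a finite subset of $E\times F$. Its rigidity property, which is the core of the paper, is proved in Section \ref{sec:4}. Estimates \eqref{main1} and \eqref{main2} are deduced in Sections \ref{sec:5} and \ref{sec:6}, and their consequences in Section \ref{sec:7}. Appendix \ref{app:A} compares a space with its subspaces of codimension three.

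\section{Preliminaries}
\label{sec:2}

\subsection{Notation}
We write $B_\rho(x)$ for an open ball and $|b|=\max_k|b_k|$ for $b\in\mathbb{R}^3$. Distances in $\mathbb{R}^3$ refer to this norm. The space $E\oplus_\infty F$ is $E\times F$ with the norm $\max\{\|x\|,\|y\|\}$. For a finite family $\{x_i\}\subseteq E$, we set
\[
w_p(\{x_i\})=\sup_{\|x^*\|\le 1}\Big(\sum_i|x^*(x_i)|^p\Big)^\frac1p.
\]
Then $\pi_p(E)$ is the least $K\in[1,+\infty]$ such that $\sum_i\|x_i\|^p\le K^p\,w_p(\{x_i\})^p$ for all finite families. The quantity $c_Z(E)$ is the infimum of the constants $c$ such that every finite-dimensional subspace $E_1\subseteq E$ admits a linear map $T:E_1\to Z$ with $\|x\|/c\le \|Tx\|\le\|x\|$.

The first bound in \eqref{trivial} follows by testing with $g=x^*$ or $g=y^*\circ f$. The second one follows by taking $G=T$ or $G=T\circ f$. Since $\pi_p^L(f)$ and $\fac_Z(f)$ are at least $\Lip(f)$, we also have $\mathfrak{g}_p(E,F)\ge1$ and $\mathfrak{f}_Z(E,F)\ge 1$.

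Suppose that $\dim E\ge 4$. By Auerbach's lemma and the Hahn--Banach theorem, there are $e_1,e_2,e_3\in E$ and $e_1^*,e_2^*,e_3^*\in E^*$, all of norm one, such that $e_j^*(e_k)=\delta_{jk}$. We fix any such system and set
\[
Pz=z-\sum_{k=1}^3e_k^*(z)\,e_k,\qquad E_0=P(E).
\]
We write $z=(b,x)\in\mathbb{R}^3\times E_0$, where $b_k=e_k^*(z)$ and $x=Pz$. Thus
\begin{equation}
\label{split}
|b|\le \|z\|,\qquad \|x\|\le \|P\|\,\|z\|,\qquad \|z\|\le 3\,|b|+\|x\|,\qquad \|P\|\le 4.
\end{equation}
In $\ell_q^n$, the choice of three coordinate vectors gives $\|P\|=1$ and $E_0=\ell_q^{n-3}$. Whenever $P$ or $E_0$ appears, it is understood that $\dim E\ge4$.

\subsection{A list of known results}
We will use the following facts.
\begin{itemize}
\item[(K1)] If $\pi_p^L(f)<+\infty$, there is a Borel probability measure $\mu$ on the set $\mathcal{B}$ of $1$-Lipschitz functions $g:E\to\mathbb{R}$ with $g(0)=0$, endowed with pointwise convergence, such that
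\[
\|f(z)-f(z')\|^p\le \pi_p^L(f)^p\int_{\mathcal{B}}|g(z)-g(z')|^p\,d\mu(g),\qquad \mbox{ for every } z,z'\in E.
\]
See \cite[Theorem 1]{FJ}. In particular, $\pi_p^L(f)$ is non-increasing in $p$.
\vskip.1cm
\item[(K2)] We have $\pi_p(E)<+\infty$ if and only if $\dim E<\infty$, and $\pi_2(E)=\sqrt{\dim E}$. See \cite[Chapters 2 and 4]{DJT}. Moreover, $c_{\ell_2}(E)<+\infty$ if and only if $E$ is isomorphic to a Hilbert space \cite{LP}.
\vskip.1cm
\item[(K3)] A superreflexive space has an equivalent uniformly convex norm \cite{En}. Every ultrapower $Z_{\mathcal{U}}$ of $Z$ satisfies $c_Z(Z_{\mathcal{U}})=1$, and it is superreflexive if $Z$ is. See \cite[Appendices A and F]{BL}.
\vskip.1cm
\item[(K4)] A Lipschitz map from a finite-dimensional space to a reflexive space is Fr\'echet differentiable almost everywhere. On an interval, its increments are the integrals of its derivative. See \cite[Chapters 5 and 6]{BL}.
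\end{itemize}

\subsection{Some elementary lemmas}

\begin{definition}
Two points $(x,y)$ and $(x',y')$ of $E\times F$ are {\it compatible} if $\|y-y'\|\le\|x-x'\|$.
\end{definition}
For such a pair, the distance in $E\oplus_\infty F$ is $\|x-x'\|$. The first lemma shows that compatible pairs determine the whole metric.

\begin{lemma}
\label{lm:midpoint}
Let $V=E_1\oplus_\infty F_1$, with $E_1\not=\{0\}$. For every $v,v'\in V$ there is $v''\in V$, compatible with both $v$ and $v'$, such that
\[
\|v-v''\|+\|v''-v'\|=\|v-v'\|.
\]
\end{lemma}
\begin{proof}
We may assume $v=0$ and $v'=(x,y)$. If $\|y\|\le\|x\|$, take $v''=v$. Otherwise, write $x=\|x\|\,e$ with $\|e\|=1$ and set
\[
t=\frac{\|x\|+\|y\|}{2},\qquad v''=\left(t\,e,\,t\,\frac{y}{\|y\|}\right).
\]
Both components of $v''$ have norm $t$, and both components of $v'-v''$ have norm $\|y\|-t$.
\end{proof}

The second lemma will prevent Lipschitz constants from adding up along the scales.

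\begin{lemma}
\label{lm:glue}
Let $\{T_w\}$ be a finite family of pairwise disjoint open subsets of $E$. Let $f$ and $g_w$ be $\Lambda$-Lipschitz maps from $E$ to $F$. Suppose that $f$ is constant on each $T_w$ and that $g_w$ vanishes outside $T_w$. Then $f+\sum_w g_w$ is $\Lambda$-Lipschitz.
\end{lemma}
\begin{proof}
The sum is $\Lambda$-Lipschitz on each $\overline{T_w}$, where it differs from $g_w$ by a constant. It is also $\Lambda$-Lipschitz on the closed set $C=E\setminus\bigcup_w T_w$, where it equals $f$. A segment which misses $C$ lies in a single $T_w$, by connectedness. Any other segment can be cut at its first and last point in $C$. The middle piece has both endpoints in $C$, while each outer piece is a point or lies in a single $\overline{T_w}$. We conclude by adding the three estimates.
\end{proof}

The third lemma is a standard compactness argument.

\begin{lemma}
\label{lm:ultra}
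Consider a connected graph with vertex set $S$, possibly infinite, and two real functions $\alpha,\beta$ on its edges. Suppose that for every finite $A\subseteq S$ and every $\varepsilon>0$ there is $\gamma:A\to Z$ such that
\[
\alpha(v,v')-\varepsilon\le\|\gamma(v)-\gamma(v')\|\le\beta(v,v')+\varepsilon,\qquad \mbox{ for every edge } \{v,v'\}\subseteq A.
\]
Then some map from $S$ to an ultrapower of $Z$ satisfies these inequalities on all edges, with $\varepsilon=0$.
\end{lemma}
\begin{proof}
Fix $v_0\in S$. For $A\ni v_0$ and $0<\varepsilon<1$, choose such a map $\gamma_{A,\varepsilon}$ with $\gamma_{A,\varepsilon}(v_0)=0$. The pairs $(A,\varepsilon)$ are directed by increasing $A$ and decreasing $\varepsilon$. Let $\mathcal{U}$ be an ultrafilter containing all the tails. Every $v$ is joined to $v_0$ by a finite path, so $\gamma_{A,\varepsilon}(v)$ is defined and bounded on a tail. Its class in $Z_{\mathcal{U}}$ defines the required map.
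\end{proof}

\section{A family of test maps}
\label{sec:3}

In this section and in the next one, we fix a number $\Lambda>\|P\|$ and a set of $N$ distinct points
\[
A=\big\{(x_1,y_1),\dots,(x_N,y_N)\big\}\subseteq E_0\times F.
\]
A pair of distinct indices is an {\it edge} if the corresponding points are compatible. Observe that $x_i\not=x_j$ in this case. We assume that there is at least one edge, and list the edges as $\{i_m,j_m\}$, for $m=1,\dots,M$.

We choose $0<\theta<1$ such that
\[
(1+2\,\theta)\,\|P\|+\theta\le\Lambda,
\]
and set $H=1+\max_i\|y_i\|$. Only the differences $x_i-x_j$ will matter. After a translation, we can thus assume that
\[
\|x_i\|\ge 1+\frac{2H}{\theta},\qquad \mbox{ for } i=1,\dots,N.
\]
We also set $R=\max_i\|x_i\|+2H/\theta$, $x_0=0$ and $y_0=0$.

\subsection{A periodic drawing of the graph}
Let $L=\max\{N,M\}$ and
\[
I_j=\left\{t\in\mathbb{R}\, :\, \dist(t,\,j+L\,\mathbb{Z})<\frac14\right\},\qquad \mbox{ for } j=1,\dots,L.
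\]
We call {\it beams} the following $N+2M$ open subsets of $\mathbb{R}^3$, where $1\le m\le M$ and $1\le i\le N$. Each beam $W$ has a direction, a colour and an axis $J_W\subseteq W$:
\[
\begin{array}{c|c|c|c}
\mbox{beam } W&\mbox{direction}&\mbox{colour}&\mbox{axis } J_W\\ \hline
\mathbb{R}\times I_{i_m}\times I_m&1&i_m&[1,L]\times\{i_m\}\times\{m\}\\
I_{j_m}\times\mathbb{R}\times I_m&2&j_m&\{j_m\}\times[1,L]\times\{m\}\\
I_i\times I_i\times\mathbb{R}&3&i&\{i\}\times\{i\}\times[1,L]
\end{array}
\]
Thus each vertex is a vertical pillar, and each edge has its own floor, on which two horizontal beams cross. Let $U_i$ be the union of the beams of colour $i$, and let $U_0=\mathbb{R}^3$. These sets are invariant under translations by $L\,\mathbb{Z}^3$. For $\nu\in\mathbb{Z}^3$, we put
\[
\sigma(\nu)=\big\{i\in\{1,\dots,N\}\, :\, \nu\in U_i\big\}.
\]

\begin{lemma}
\label{lm:colours}
Each $\sigma(\nu)$ is empty, a singleton or an edge. Moreover, if $i\ge1$, $t\in U_i$ and $|t-\nu|<3/4$, then $i\in\sigma(\nu)$.
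\end{lemma}
\begin{proof}
For the first claim, we may assume $\nu\in\{1,\dots,L\}^3$. A beam through $\nu$ has colour $\nu_2$ if its direction is $1$, colour $\nu_1$ if its direction is $2$, and colour $\nu_1=\nu_2$ if its direction is $3$. If two colours occur, they must come from the beams of directions $1$ and $2$ with index $m=\nu_3$. Hence $\sigma(\nu)=\{i_m,j_m\}$.

For the second claim, note that $t_k\in I_j$ and $|t_k-\nu_k|<3/4$ force $\nu_k\in j+L\,\mathbb{Z}$. Thus $\nu$ belongs to every beam containing $t$.
\end{proof}

\subsection{The building block}

\begin{lemma}
\label{lm:block}
There are $0<\rho<1$, $C_0>0$ and a map $\Phi:\mathbb{R}^3\times E_0\to F$ such that:
\begin{itemize}
\item[(i)] the sets $U_i\times B_\rho(x_i)$, for $0\le i\le N$, are pairwise disjoint and contained in $\mathbb{R}^3\times B_R(0)$;
\item[(ii)] $\Phi=y_i$ on $U_i\times B_\rho(x_i)$ for $0\le i\le N$, and $\Phi=0$ outside $\mathbb{R}^3\times B_R(0)$;
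\item[(iii)] $\|\Phi\|\le C_0$ and $\|\Phi(t,x)-\Phi(t',x')\|\le C_0\,|t-t'|+(1+2\,\theta)\,\|x-x'\|$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a $(1+\theta)$-Lipschitz function $\tau:\mathbb{R}\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. We define $h_\nu:E_0\to F$ by $h_\nu=0$ if $\sigma(\nu)=\emptyset$, by $h_\nu=y_i$ if $\sigma(\nu)=\{i\}$, and by
\[
h_\nu(x)=y_i+\tau\left(\frac{\|x-x_i\|}{\|x_j-x_i\|}\right)(y_j-y_i),\qquad \mbox{ if }\sigma(\nu)=\{i,j\} \mbox{ with } i<j.
\]
In the last case $\{i,j\}$ is an edge, by Lemma \ref{lm:colours}. Therefore every $h_\nu$ is $(1+\theta)$-Lipschitz, and $\|h_\nu\|\le H$. Only finitely many different maps occur. We can thus choose $0<\rho<1$ such that $h_\nu=y_i$ on $B_\rho(x_i)$ whenever $i\in\sigma(\nu)$, and such that $\|x_i-x_j\|>2\rho$ on every edge.

If $U_i$ meets $U_j$ with $1\le i<j$, then $\{i,j\}$ is an edge. This follows from Lemma \ref{lm:colours}, applied to a lattice point nearest to a point of the intersection. Since also $2\rho<\|x_i\|<R-\rho$ for $i\ge1$, we get (i).

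Next, we set
\[
\psi_\nu(t)=\prod_{k=1}^3\min\left\{1,\Big(\frac32-2\,|t_k-\nu_k|\Big)_+\right\},\qquad \chi(x)=\min\left\{1,\Big(2-\frac{\theta}{H}\,\min_{1\le i\le N}\|x-x_i\|\Big)_+\right\}.
\]
The functions $\psi_\nu$ form a partition of unity. They are uniformly Lipschitz, and $\psi_\nu(t)>0$ only if $|t-\nu|<3/4$. The function $\chi$ is $(\theta/H)$-Lipschitz and equals $1$ on $B_1(x_i)$ for $i\ge 1$. It vanishes on $B_1(0)$ and outside $B_R(0)$. We define
\[
\Phi(t,x)=\chi(x)\sum_{\nu\in\mathbb{Z}^3}\psi_\nu(t)\,h_\nu(x).
\]
Property (ii) follows from the second part of Lemma \ref{lm:colours}. For fixed $t$, the map $\Phi(t,\cdot)$ is a convex combination of the $(1+2\,\theta)$-Lipschitz maps $\chi\,h_\nu$. These are bounded by $H$, and at most eight of the $\psi_\nu$ are non-zero at any point. This gives (iii).
\end{proof}

\subsection{The iteration}
Fix an integer $a_*\ge 2\,C_0/\theta$. A {\it shape} is a matrix $a=\mathrm{diag}(a_1,a_2,a_3)$ with integer entries $a_k\ge a_*$. We choose a sequence $\{a^{(\ell)}\}_{\ell\ge1}$ in which every shape occurs infinitely often, and set $r_\ell=(\rho/R)^\ell$ for $\ell\ge0$.

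To every finite word $w$ in the alphabet $\{0,\dots,N\}$ we associate an open set $\Omega_w\subseteq\mathbb{R}^3$, possibly empty, and two vectors $\mathbf{x}_w\in E_0$, $\mathbf{y}_w\in F$. For the empty word, these are $(0,1)^3$, $0$ and $0$. If $w$ has length $\ell-1$, we set
\[
\mathbf{x}_{wi}=\mathbf{x}_w+r_\ell\,x_i,\qquad \mathbf{y}_{wi}=\mathbf{y}_w+r_\ell\,y_i,\qquad \mbox{ for } 0\le i\le N,
\]
together with $\Omega_{w0}=\Omega_w$ and
\begin{equation}
\label{children}
\Omega_{wi}=\Big\{b\in r_\ell\,a^{(\ell)}\,U_i\, :\, \dist(b,\mathbb{R}^3\setminus\Omega_w)>a_*\,r_\ell\Big\},\qquad \mbox{ for } 1\le i\le N.
\end{equation}
Observe that appending zeros to $w$ does not change $\Omega_w$, $\mathbf{x}_w$ or $\mathbf{y}_w$.

\begin{proposition}
\label{prop:map}
There is a $\Lambda$-Lipschitz map $f:E\to F$ such that
\[
f(b,\mathbf{x}_w)=\mathbf{y}_w,\qquad \mbox{ for every word } w \mbox{ and every } b\in\Omega_w.
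\]
\end{proposition}
\begin{proof}
For a word $w$ of length $\ell$, let $T_w=\Omega_w\times B_{\rho\,r_\ell}(\mathbf{x}_w)$. By Lemma \ref{lm:block} (i) and the identity $R\,r_{\ell+1}=\rho\,r_\ell$, the sets $T_{w0},\dots,T_{wN}$ are pairwise disjoint subsets of $T_w$. By induction, different words of the same length give disjoint sets.

For $w$ of length $\ell-1$, we define
\[
g_w(b,x)=r_\ell\,\min\left\{1,\frac{\dist(b,\mathbb{R}^3\setminus\Omega_w)}{a_*\,r_\ell}\right\}\,\Phi\left(\big(r_\ell\,a^{(\ell)}\big)^{-1}b,\ \frac{x-\mathbf{x}_w}{r_\ell}\right).
\]
By Lemma \ref{lm:block} (ii), this map vanishes outside $T_w$ and equals $r_\ell\,y_i$ on $T_{wi}$, for $0\le i\le N$. By Lemma \ref{lm:block} (iii) and \eqref{split}, for $z=(b,x)$ and $z'=(b',x')$ we have
\[
\|g_w(z)-g_w(z')\|\le\frac{2\,C_0}{a_*}\,|b-b'|+(1+2\,\theta)\,\|x-x'\|\le\Lambda\,\|z-z'\|.
\]
Set $f_0=0$ and $f_\ell=f_{\ell-1}+\sum_w g_w$, where $w$ runs over the words of length $\ell-1$. By induction and Lemma \ref{lm:glue}, the map $f_\ell$ is $\Lambda$-Lipschitz and equals $\mathbf{y}_w$ on $T_w$, for every $w$ of length $\ell$.

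Since $\|f_\ell-f_{\ell-1}\|\le C_0\,r_\ell$, the sequence converges uniformly to a $\Lambda$-Lipschitz map $f$. If $b\in\Omega_w$, the point $(b,\mathbf{x}_w)$ belongs to all the sets $T_{w0\cdots0}$. Hence $f_\ell(b,\mathbf{x}_w)=\mathbf{y}_w$ for all large $\ell$.
\end{proof}

\section{A rigidity property}
\label{sec:4}

We start with an abstract lemma, which extends an argument of \cite{OAI} to three derivatives and to uniformly convex targets. The {\it lexicographic maximum} of a non-empty compact subset of $\mathbb{R}^3$ is obtained by maximizing the first coordinate, then the second one among these maximizers, and then the third one.

\begin{lemma}
\label{lm:lex}
Let $Y$ be uniformly convex. Let $\mathcal{K}\subseteq[0,1]^3$ be a non-empty compact set, with lexicographic maximum $(\lambda_1,\lambda_2,\lambda_3)$. For every $k\in\{1,2,3\}$ and $\eta>0$, there is $\delta=\delta_k(\eta)>0$ with the following property.

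Let $\xi_1,\xi_2,\xi_3$ be strongly measurable $Y$-valued maps on a probability space, such that $(\|\xi_1\|,\|\xi_2\|,\|\xi_3\|)\in\mathcal{K}$ almost surely. If $D_1,\dots,D_k\in Y$ satisfy
\[
\big|\,\|D_j\|-\lambda_j\big|\le\delta\qquad \mbox{ and }\qquad \|\mathbb{E}\,\xi_j-D_j\|\le\delta,\qquad \mbox{ for } j=1,\dots,k,
\]
then $\mathbb{E}\,\|\xi_k-D_k\|\le\eta$.
\end{lemma}
\begin{proof}
It is enough to consider a sequence of such data with $\delta\to0$, and to prove that $\mathbb{E}\,\|\xi_j-D_j\|\to0$ for $j=1,\dots,k$. We omit the index of the sequence. All the variables are uniformly bounded, so convergence in probability and in mean are equivalent.

We argue by induction on $j$. Assuming the claim for all $l<j$, we have $\|\xi_l\|\to\lambda_l$ in probability for these $l$. By compactness, a point of $\mathcal{K}$ whose first $j-1$ coordinates are close enough to $\lambda_1,\dots,\lambda_{j-1}$ has $j$-th coordinate at most $\lambda_j+\varepsilon$, for any given $\varepsilon>0$. Therefore
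\begin{equation}
\label{above}
\mathbb{E}\,\big(\|\xi_j\|-\lambda_j\big)_+\to0.
\end{equation}
For $j=1$ this holds trivially. If $\lambda_j=0$, the claim follows, since $D_j\to0$ as well.

Let $\lambda_j>0$, and take $\varphi\in Y^*$ of norm one with $\varphi(D_j)=\|D_j\|$. Then $\mathbb{E}\,\varphi(\xi_j)\to\lambda_j$ and $\varphi(\xi_j)\le\|\xi_j\|$. Together with \eqref{above}, this shows that both $\varphi(\xi_j)$ and $\|\xi_j\|$ converge to $\lambda_j$ in probability. Since
\[
\varphi(\xi_j)+\|D_j\|\le\|\xi_j+D_j\|\le\|\xi_j\|+\|D_j\|,
\]
we also have $\|\xi_j+D_j\|\to2\,\lambda_j$ in probability. Uniform convexity now gives $\|\xi_j-D_j\|\to0$ in probability.
\end{proof}

Both main theorems rest on the following property of the test maps.

\begin{theorem}
\label{thm:rigid}
Let $f$ be the map of Proposition \ref{prop:map}. Let $Y$ be superreflexive, let $G:E\to Y$ be Lipschitz and let $\varepsilon>0$. Then there are $r>0$, vectors $\gamma_1,\dots,\gamma_N\in Y$ and points $z_m,z_m'\in E$ such that, for $m=1,\dots,M$,
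\begin{equation}
\label{copies}
\frac{z_m-z_m'}{r}=x_{i_m}-x_{j_m},\qquad \frac{f(z_m)-f(z_m')}{r}=y_{i_m}-y_{j_m},
\end{equation}
and
\begin{equation}
\label{tangent}
\left\|\frac{G(z_m)-G(z_m')}{r}-(\gamma_{i_m}-\gamma_{j_m})\right\|\le\varepsilon.
\end{equation}
\end{theorem}
\begin{proof}
Since $\varepsilon$ is arbitrary, by (K3) we may assume that $Y$ is uniformly convex and that $\Lip(G)\le1$. For every word $w$, define $G_w:\mathbb{R}^3\to Y$ by $G_w(b)=G(b,\mathbf{x}_w)$. Let $\mathcal{K}\subseteq[0,1]^3$ be the closure of the set of all triples
\[
\big(\|\partial_1G_w(b)\|,\,\|\partial_2G_w(b)\|,\,\|\partial_3G_w(b)\|\big),
\]
where $w$ is any word and $b\in\Omega_w$ is a point of differentiability of $G_w$. This set is not empty, by (K4). We use the notation $\lambda_j$ and $\delta_k$ of Lemma \ref{lm:lex}.
\vskip.2cm\noindent
{\bf Step 1: choice of the parameters}. Set
\[
\eta=\frac{\varepsilon}{2\,L^2\,(N+2M)}\qquad \mbox{ and }\qquad C_1=4\,(R+1).
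\]
We choose integers $a_3,a_2,a_1,n$ and positive numbers $d_3,d_2,d_1$ in the following order:
\[
\begin{array}{ll}
a_3=a_*,& d_3=\delta_3(\eta/a_3),\\[3pt]
a_2\ge\max\{a_*,\,C_1/d_3\},\qquad& d_2=\min\{d_3,\,\delta_2(\eta/a_2)\},\\[3pt]
a_1\ge\max\{a_*,\,C_1/d_2\},& d_1=\min\{d_2,\,\delta_1(\eta/a_1)\},
\end{array}
\]
and finally $n\ge C_1/d_1$. Then $a=\mathrm{diag}(a_1,a_2,a_3)$ is a shape, $d_1\le d_2\le d_3$, and
\begin{equation}
\label{order}
\frac{C_1}{a_j}\le d_k\quad\mbox{ for } j<k,\qquad\qquad \frac{C_1}{n}\le d_k\quad \mbox{ for every } k.
\end{equation}
\vskip.2cm\noindent
{\bf Step 2: blow-up at an almost maximal point}. By the definition of $\mathcal{K}$, there are a word $w$ and a point $\overline b\in\Omega_w$ at which $G_w$ has a differential $D$, whose columns $D_j=\partial_jG_w(\overline b)$ satisfy
\[
\big|\,\|D_j\|-\lambda_j\big|\le d_1,\qquad \mbox{ for } j=1,2,3.
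\]
Let $Q=(1/2,\,n\,L+1/2)^3$. Consider an index $\ell$, larger than the length of $w$, such that $a^{(\ell)}=a$, and put $r=r_\ell$. Let $\widehat b$ be a point of the lattice $r\,L\,a\,\mathbb{Z}^3$ nearest to $\overline b$, and set
\[
\beta(t)=\widehat b+r\,a\,t.
\]
On $Q$ we have $|\beta(t)-\overline b|\le C\,r$, with $C$ independent of $\ell$. The shape $a$ occurs infinitely often, so we can take $\ell$ so large that, for every $t\in Q$,
\begin{equation}
\label{small}
\dist(\beta(t),\mathbb{R}^3\setminus\Omega_w)>a_*\,r\qquad \mbox{ and }\qquad \big\|G_w(\beta(t))-G_w(\overline b)-D(\beta(t)-\overline b)\big\|\le r.
\end{equation}
By appending zeros, we may assume that $w$ has length $\ell-1$. From \eqref{children}, \eqref{small} and the periodicity of $U_i$, we get
\begin{equation}
\label{inside}
\beta(Q\cap U_i)\subseteq\Omega_{wi},\qquad \mbox{ for } i=1,\dots,N.
\end{equation}
We introduce the Lipschitz maps
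\[
u_i(t)=\frac{G_{wi}(\beta(t))-G_w(\overline b)-D(\beta(t)-\overline b)}{r},\qquad \mbox{ for } i=1,\dots,N.
\]
Since $\|G_{wi}-G_w\|\le r\,\|x_i\|$ everywhere, \eqref{small} gives $\|u_i\|\le R+1$ on $Q$. Moreover, almost everywhere we have
\begin{equation}
\label{chain}
\partial_ju_i=a_j\,\big((\partial_jG_{wi})\circ\beta-D_j\big).
\end{equation}
\vskip.2cm\noindent
{\bf Step 3: estimate along a beam}. Let $W$ be a beam of direction $k$ and colour $i$. We claim that
\begin{equation}
\label{beam}
\frac{1}{|Q\cap W|}\int_{Q\cap W}\|\partial_ku_i\|\,dt\le\eta.
\end{equation}
We endow $Q\cap W$ with the normalized Lebesgue measure and set $\xi_j=(\partial_jG_{wi})\circ\beta$. By \eqref{inside}, the triple of the norms of these maps belongs to $\mathcal{K}$ almost surely.

The set $Q\cap W$ is a disjoint union of $n^2$ boxes, with side $n\,L$ in direction $k$ and side $1/2$ in the other two directions. On each box, the mean of $\partial_ju_i$ has norm at most $2\,(R+1)$ divided by the $j$-th side, by the Fundamental Theorem of Calculus. Thus \eqref{chain} yields
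\[
\|\mathbb{E}\,\xi_j-D_j\|\le\frac{C_1}{a_j}\quad \mbox{ for } j<k,\qquad\qquad \|\mathbb{E}\,\xi_k-D_k\|\le\frac{C_1}{n}.
\]
By \eqref{order}, these quantities are at most $d_k\le\delta_k(\eta/a_k)$. Lemma \ref{lm:lex} gives $\mathbb{E}\,\|\xi_k-D_k\|\le\eta/a_k$. In view of \eqref{chain}, this is \eqref{beam}.
\vskip.2cm\noindent
{\bf Step 4: choice of one copy of the graph}. Let
\[
\Sigma=L\,\{0,\dots,n-1\}^3+\left(-\frac14,\frac14\right)^3.
\]
For every $s\in\Sigma$ and every beam $W$, the segment $s+J_W$ lies in $Q\cap W$. If $W$ has direction $k$ and colour $i$, let $\omega_W(s)$ be the diameter of $u_i(s+J_W)$. For almost every $s$, this is at most the integral of $\|\partial_ku_i\|$ along the segment. We have $|\Sigma|=n^3/8$ and $|Q\cap W|=n^3L/4$, and $J_W$ has length less than $L$. Hence Fubini's theorem and \eqref{beam} give
\[
\frac{1}{|\Sigma|}\int_\Sigma\omega_W(s)\,ds\le\frac{L}{|\Sigma|}\int_{Q\cap W}\|\partial_ku_i\|\,dt\le2\,L^2\,\eta.
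\]
By summing over the $N+2M$ beams, we find $s\in\Sigma$ such that $\sum_W\omega_W(s)\le\varepsilon$. We define
\[
\gamma_i=u_i\big(s+(i,i,1)\big),\qquad \mbox{ for } i=1,\dots,N.
\]
Now fix $m$, and write $i=i_m$, $j=j_m$ and $t=s+(j,i,m)$. The polygonal paths
\[
(i,i,1)\to(i,i,m)\to(j,i,m)\qquad \mbox{ and }\qquad (j,j,1)\to(j,j,m)\to(j,i,m)
\]
run along the axes of two beams of colour $i$ and of two beams of colour $j$, respectively. Therefore
\begin{equation}
\label{transport}
\|u_i(t)-\gamma_i\|+\|u_j(t)-\gamma_j\|\le\varepsilon.
\end{equation}
Set $z_m=(\beta(t),\mathbf{x}_{wi})$ and $z_m'=(\beta(t),\mathbf{x}_{wj})$. Since $t\in Q\cap U_i\cap U_j$, identities \eqref{copies} follow from \eqref{inside} and Proposition \ref{prop:map}. Finally, we have $G(z_m)-G(z_m')=r\,(u_i(t)-u_j(t))$, so that \eqref{tangent} follows from \eqref{transport}.
\end{proof}

\section{The summing constant}
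\label{sec:5}

We first show that $\mathfrak{g}_p(E,F)$ controls an inequality on every finite subset of $E_0\times F$, whether or not it is the graph of a map.

\begin{lemma}
\label{lm:finite}
Suppose that $K=\|P\|\,\mathfrak{g}_p(E,F)$ is finite. Let $A=\{(x_i,y_i)\}_{i=1}^N\subseteq E_0\times F$, with edges $\{i_m,j_m\}_{m=1}^M$ as in Section \ref{sec:3}, and let $c_1,\dots,c_M\ge0$. Then
\[
\sum_{m}c_m\,\|y_{i_m}-y_{j_m}\|^p\le K^p\,\Theta,
\]
where
\[
\Theta=\sup_{\gamma\in\mathbb{R}^N}\left\{\sum_mc_m\,|\gamma_{i_m}-\gamma_{j_m}|^p\, :\, |\gamma_{i_m}-\gamma_{j_m}|\le\|x_{i_m}-x_{j_m}\|\ \mbox{ for every } m\right\}.
\]
\end{lemma}
\begin{proof}
We may assume $M\ge1$. In $\mathbb{R}^M$, endowed with the $\ell_1$ norm, consider the box and the linear subspace
\[
\mathcal{C}=\Big\{\Delta\, :\, |\Delta_m|\le\|x_{i_m}-x_{j_m}\| \mbox{ for every } m\Big\},\qquad \mathcal{L}=\Big\{(\gamma_{i_m}-\gamma_{j_m})_{m}\, :\, \gamma\in\mathbb{R}^N\Big\}.
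\]
Let $\Psi(\Delta)=\sum_mc_m\,|\Delta_m|^p$, so that $\Theta$ is the maximum of $\Psi$ on $\mathcal{C}\cap\mathcal{L}$. For every $\kappa>0$, the compact set $\mathcal{C}\cap\{\Psi\ge\Theta+\kappa\}$ does not meet $\mathcal{L}$. Hence there is $C_\kappa>0$ such that
\begin{equation}
\label{penalty}
\Psi(\Delta)\le\Theta+\kappa+C_\kappa\,\dist(\Delta,\mathcal{L}),\qquad \mbox{ for every }\Delta\in\mathcal{C}.
\end{equation}
Let $\Lambda>\|P\|$ and let $f$ be the map of Proposition \ref{prop:map}. Then $\pi_p^L(f)\le\Lambda\,\mathfrak{g}_p(E,F)$. We take the measure $\mu$ given by (K1) and define
\[
G:E\to L_2(\mu),\qquad G(z)(g)=g(z).
\]
This is a $1$-Lipschitz map into a Hilbert space, so Theorem \ref{thm:rigid} applies. With its notation, we set
\[
\Delta_m(g)=\frac{g(z_m)-g(z_m')}{r},\qquad \mbox{ for } g\in\mathcal{B}.
\]
By \eqref{copies} we have $\Delta(g)\in\mathcal{C}$ for every $g$. By \eqref{tangent} we have $\int_{\mathcal{B}}\dist(\Delta(g),\mathcal{L})\,d\mu\le M\,\varepsilon$. Thus \eqref{copies}, (K1) and \eqref{penalty} give
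\[
\sum_mc_m\,\|y_{i_m}-y_{j_m}\|^p\le\pi_p^L(f)^p\int_{\mathcal{B}}\Psi(\Delta(g))\,d\mu\le\big(\Lambda\,\mathfrak{g}_p(E,F)\big)^p\,\big(\Theta+\kappa+C_\kappa\,M\,\varepsilon\big).
\]
We let $\varepsilon\searrow0$, then $\kappa\searrow0$, and then $\Lambda\searrow\|P\|$.
\end{proof}

Averaging over translations turns this into a linear inequality.

\begin{lemma}
\label{lm:linear}
Let $K$ be as in Lemma \ref{lm:finite}. Let $s_j=(x_j,y_j)$ be a finite family in $E_0\oplus_\infty F$, with $\|y_j\|\le\|x_j\|$ for every $j$. Then
\[
\sum_j\|y_j\|^p\le K^p\,w_p(\{s_j\})^p.
\]
\end{lemma}
\begin{proof}
We may assume that $0<\|s_j\|\le1$. Choose finite-dimensional subspaces $E_1\subseteq E_0$ and $F_1\subseteq F$ such that $V=E_1\oplus_\infty F_1$ contains the family. For a $1$-Lipschitz function $\gamma:V\to\mathbb{R}$, we set
\[
\mathcal{E}_\gamma(v)=\sum_j|\gamma(v+s_j)-\gamma(v)|^p.
\]
If $\gamma$ is smooth, Jensen's inequality gives $|\gamma(v+s_j)-\gamma(v)|^p\le\int_0^1|d\gamma(v+t\,s_j)\,s_j|^p\,dt$. By integrating over a ball $B_\varrho=B_\varrho(0)\subseteq V$, we get
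\[
\int_{B_\varrho}\mathcal{E}_\gamma\,dv\le\int_{B_{\varrho+1}}\sum_j|d\gamma(v)\,s_j|^p\,dv\le|B_{\varrho+1}|\,w_p(\{s_j\})^p.
\]
By mollification, the resulting bound holds for every $1$-Lipschitz $\gamma$.

Let $\kappa>0$. The ratio $|B_{\varrho+1}|/|B_\varrho|$ tends to $1$ as $\varrho\to\infty$, and the functions $\mathcal{E}_\gamma$ are Lipschitz uniformly in $\gamma$. We take $\varrho$ large and replace the mean over $B_\varrho$ by a Riemann sum. This gives a finite set $S\subseteq V$ and weights $c_v\ge0$ with sum $1$, such that
\begin{equation}
\label{riemann}
\sum_{v\in S}c_v\,\mathcal{E}_\gamma(v)\le w_p(\{s_j\})^p+\kappa,\qquad \mbox{ for every $1$-Lipschitz }\gamma:V\to\mathbb{R}.
\end{equation}
Let $A_0$ consist of the points $v$ and $v+s_j$, for $v\in S$ and all $j$. Let $A$ be obtained by adding, for each pair of points of $A_0$, the point given by Lemma \ref{lm:midpoint}. We apply Lemma \ref{lm:finite} to $A$, with weight $c_v$ on each edge $\{v,v+s_j\}$ and weight zero on the other edges. The weights of a repeated edge are added.

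The left-hand side of that inequality is $\sum_j\|y_j\|^p$. A competitor for $\Theta$ is a function on $A$ which is $1$-Lipschitz on compatible pairs. By the choice of $A$, it is $1$-Lipschitz on $A_0$. By McShane's theorem, its restriction to $A_0$ extends to a $1$-Lipschitz function on $V$. Thus \eqref{riemann} gives $\Theta\le w_p(\{s_j\})^p+\kappa$, and we let $\kappa\searrow0$.
\end{proof}

\begin{theorem}
\label{thm:summing}
For all Banach spaces $E,F\not=\{0\}$ and every $1\le p<\infty$, we have
\[
\frac{1}{19}\,\min\big\{\pi_p(E),\pi_p(F)\big\}\le\mathfrak{g}_p(E,F)\le\min\big\{\pi_p(E),\pi_p(F)\big\}.
\]
Moreover, if $\dim E\ge4$, then
\begin{equation}
\label{precise1}
\min\big\{\pi_p(E_0),\pi_p(F)\big\}\le\|P\|\,\mathfrak{g}_p(E,F).
\end{equation}
\end{theorem}
\begin{proof}
We begin with \eqref{precise1}, assuming that its right-hand side $K$ is finite. Take finite families $\{x_i\}\subseteq E_0$ and $\{y_j\}\subseteq F$ with $\sum_i\|x_i\|^p=\sum_j\|y_j\|^p=1$, and set
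\[
s_{ij}=\big(\|y_j\|\,x_i,\ \|x_i\|\,y_j\big).
\]
Both components of $s_{ij}$ have norm $\|x_i\|\,\|y_j\|$. Thus Lemma \ref{lm:linear} gives $1\le K\,w_p(\{s_{ij}\})$.

A functional of norm at most one on $E_0\oplus_\infty F$ is a pair $(x^*,y^*)$ with $\|x^*\|+\|y^*\|\le1$. By Minkowski's inequality,
\[
\left(\sum_{i,j}\Big|\|y_j\|\,x^*(x_i)+\|x_i\|\,y^*(y_j)\Big|^p\right)^\frac1p\le\|x^*\|\,w_p(\{x_i\})+\|y^*\|\,w_p(\{y_j\}).
\]
It follows that $1\le K\,\max\{w_p(\{x_i\}),\,w_p(\{y_j\})\}$. The infima of these two quantities over all normalized families are $1/\pi_p(E_0)$ and $1/\pi_p(F)$. This proves \eqref{precise1}.

If $\dim E\ge4$, we combine \eqref{precise1} with Lemma \ref{lm:codim}, with $\|P\|\le4$ and with $\mathfrak{g}_p(E,F)\ge1$. We obtain
\[
\min\big\{\pi_p(E),\pi_p(F)\big\}\le4\,\min\big\{\pi_p(E_0),\pi_p(F)\big\}+3\le19\,\mathfrak{g}_p(E,F).
\]
If $\dim E\le3$, the lower bound holds because $\pi_p(E)\le3$, again by Lemma \ref{lm:codim}. The upper bound is \eqref{trivial}.
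\end{proof}

\section{The factorization constant}
\label{sec:6}

The counterpart of Lemma \ref{lm:linear} is obtained by differentiation.

\begin{lemma}
\label{lm:operator}
Let $Z$ be superreflexive and let $\|P\|\,\mathfrak{f}_Z(E,F)<K<+\infty$. Let $E_1\subseteq E_0$ and $F_1\subseteq F$ be non-zero finite-dimensional subspaces. Then there is a linear map $T$ from $V=E_1\oplus_\infty F_1$ to an ultrapower of $Z$, such that $\|T\|\le1$ and
\[
\|T(x,y)\|\ge\frac{\|y\|}{K},\qquad \mbox{ whenever }\|y\|\le\|x\|.
\]
\end{lemma}
\begin{proof}
Choose $\Lambda>\|P\|$ with $\Lambda\,\mathfrak{f}_Z(E,F)<K$. Let $A=\{(x_i,y_i)\}$ be a finite subset of $V$ with at least one edge, and let $f$ be the map of Proposition \ref{prop:map}. Then $\fac_Z(f)<K$. By Lemma \ref{lm:ultra} for the complete graph on $E$, there is a map $G$ from $E$ to an ultrapower $Y$ of $Z$ which satisfies \eqref{fac} for all $z,z'\in E$.

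The space $Y$ is superreflexive. For every $\varepsilon>0$, Theorem \ref{thm:rigid} therefore gives $\gamma_i\in Y$ such that
\[
\frac{\|y_i-y_j\|}{K}-\varepsilon\le\|\gamma_i-\gamma_j\|\le\|x_i-x_j\|+\varepsilon,\qquad \mbox{ for every edge }\{i,j\}.
\]
Since $c_Z(Y)=1$, such vectors also exist in $Z$, with $2\,\varepsilon$ in place of $\varepsilon$.

We now apply Lemma \ref{lm:ultra} to the graph of compatible pairs of $V$, which is connected by Lemma \ref{lm:midpoint}. We get a map $\gamma$ from $V$ to an ultrapower of $Z$, such that
\[
\frac{\|y\|}{K}\le\big\|\gamma(v+(x,y))-\gamma(v)\big\|\le\|x\|,\qquad \mbox{ whenever } v\in V \mbox{ and }\|y\|\le\|x\|.
\]
By Lemma \ref{lm:midpoint}, the map $\gamma$ is $1$-Lipschitz. By (K3) and (K4), it is differentiable at some point. Its differential at that point has the required properties.
\end{proof}

\begin{theorem}
\label{thm:factor}
For all Banach spaces $E,F\not=\{0\}$ and every infinite-dimensional superreflexive space $Z$, we have
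\[
\frac{1}{400}\,\min\big\{c_Z(E),c_Z(F)\big\}\le\mathfrak{f}_Z(E,F)\le\min\big\{c_Z(E),c_Z(F)\big\}.
\]
Moreover, if $\dim E\ge4$, then
\begin{equation}
\label{precise2}
\min\big\{c_Z(E_0),c_Z(F)\big\}\le2\,\|P\|\,\mathfrak{f}_Z(E,F).
\end{equation}
\end{theorem}
\begin{proof}
To prove \eqref{precise2}, we may assume that $\mathfrak{f}_Z(E,F)$ is finite. Let $K$, $E_1$, $F_1$ and $T$ be as in Lemma \ref{lm:operator}. For all unit vectors $x\in E_1$ and $y\in F_1$, we have
\[
\frac1K\le\|T(x,y)\|\le\|T(x,0)\|+\|T(0,y)\|.
\]
We minimize separately in $x$ and in $y$. It follows that one of the two contractions $T(\cdot,0)$ and $T(0,\cdot)$ is bounded below by $1/(2K)$ on the unit sphere. By (K3), we get
\[
\min\big\{c_Z(E_1),c_Z(F_1)\big\}\le2\,K.
\]
The subspaces $E_1$ and $F_1$ can be chosen independently. Taking the supremum over both, and then the infimum over $K$, we obtain \eqref{precise2}.

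If $\dim E\ge4$, the lower bound follows from \eqref{precise2} and Lemma \ref{lm:codim}, since $49\cdot2\cdot4<400$. If $\dim E\le3$, it holds because $c_Z(E)\le9$. The upper bound is \eqref{trivial}.
\end{proof}

\section{Some consequences}
\label{sec:7}

\subsection{The infinite-dimensional case}

\begin{corollary}
\label{coro:all}
Let $E,F\not=\{0\}$ be Banach spaces.
\begin{itemize}
\item[(i)] If $E$ or $F$ is finite-dimensional, then every Lipschitz map $f:E\to F$ is Lipschitz $1$-summing. Otherwise, there is a Lipschitz map $f:E\to F$ with $\pi_p^L(f)=+\infty$ for all $1\le p<\infty$.
\vskip.1cm
\item[(ii)] Let $Z$ be infinite-dimensional and superreflexive. Then $\fac_Z(f)$ is finite for every Lipschitz map $f:E\to F$ if and only if $c_Z(E)$ or $c_Z(F)$ is finite. In particular, every Lipschitz map from $E$ to $F$ factors through a subset of a Hilbert space if and only if $E$ or $F$ is isomorphic to a Hilbert space.
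\end{itemize}
\end{corollary}
\begin{proof}
The positive statements follow from \eqref{trivial} and (K2).

Let $E$ and $F$ be infinite-dimensional. By Theorem \ref{thm:summing} and (K2), we have $\mathfrak{g}_n(E,F)=+\infty$ for every integer $n\ge1$. Hence there are a $1$-Lipschitz map $f_n$ and a finite set $S_n\subseteq E$, such that $\pi_n^L(h)\ge n$ for every map $h$ which agrees with $f_n$ on $S_n$. By rescaling and subtracting a constant, we may assume that $S_n\subseteq B_1(0)$ and $f_n(0)=0$. The map
\[
h_n(z)=\min\big\{1,(2-\|z\|)_+\big\}\,f_n(z)
\]
is $3$-Lipschitz, agrees with $f_n$ on $S_n$ and vanishes outside $B_2(0)$. Fix a unit vector $e\in E$ and set
\[
f(z)=\sum_{n\ge1}h_n(z-4\,n\,e).
\]
At each point at most one term is non-zero, so $f$ is $6$-Lipschitz. For $n\ge p$ we have $\pi_p^L(f)\ge\pi_n^L(f)\ge n$. This proves (i).

If $c_Z(E)=c_Z(F)=+\infty$, then $\mathfrak{f}_Z(E,F)=+\infty$ by Theorem \ref{thm:factor}. The same construction, with $\fac_Z$ in place of $\pi_n^L$, proves (ii).
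\end{proof}

\subsection{Asymptotics for the Grothendieck constants}

\begin{corollary}
\label{coro:asymptotics}
Let $n\ge4$, $1\le q\le\infty$ and $1\le p<\infty$. For every Banach space $F\not=\{0\}$, we have
\begin{equation}
\label{additive}
0\le\min\big\{\pi_p(\ell_q^n),\pi_p(F)\big\}-\mathfrak{g}_p(\ell_q^n,F)\le3.
\end{equation}
If $F$ is infinite-dimensional, then
\[
\sqrt{n-3}\le\mathfrak{g}_2(\ell_q^n,F)\le\sqrt{n}\qquad \mbox{ and }\qquad \lim_{n\to\infty}\frac{\mathfrak{g}_1(\ell_1^n,F)}{\sqrt n}=\sqrt{\frac\pi2}.
\]
\end{corollary}
\begin{proof}
We take $E_0=\ell_q^{n-3}$, so that $\|P\|=1$. Then \eqref{additive} follows from \eqref{trivial}, \eqref{precise1} and Lemma \ref{lm:codim}. The estimate on $\mathfrak{g}_2$ follows from \eqref{trivial}, \eqref{precise1} and (K2).

For the limit, we recall the classical value of $\pi_1(\ell_1^n)$. Let $\epsilon_1,\dots,\epsilon_n$ be independent random signs and let $m_n=\mathbb{E}\,|\sum_i\epsilon_i|$. The function $x\mapsto\mathbb{E}\,|\sum_i\epsilon_i\,x_i|$ is convex and invariant under permutations and changes of sign of the coordinates. Hence
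\[
\frac{m_n}{n}\,\|x\|_{\ell_1}\le\mathbb{E}\,\Big|\sum_{i=1}^n\epsilon_i\,x_i\Big|\le m_n\,\|x\|_{\ell_\infty}.
\]
The first inequality gives $\pi_1(\ell_1^n)\le n/m_n$. The second one shows that equality is attained by the family of all sign vectors. By the Central Limit Theorem, $m_n/\sqrt n$ converges to $\sqrt{2/\pi}$. We conclude by \eqref{additive}.
\end{proof}

\begin{remark}[The factorization form]
It is classical that $c_{\ell_2}(\ell_1^n)=c_{\ell_2}(\ell_\infty^n)=\sqrt n$. Thus \eqref{trivial} and \eqref{precise2} give
\[
\frac{\sqrt{n-3}}{2}\le\mathfrak{f}_{\ell_2}(\ell_\infty^n,\ell_1^n)\le\sqrt n,\qquad \mbox{ for } n\ge4.
\]
For linear maps, the same supremum is bounded by Grothendieck's constant.
\end{remark}

\appendix

\section{Subspaces of codimension three}
\label{app:A}

\begin{lemma}
\label{lm:codim}
Let $1\le p<\infty$ and let $Z$ be an infinite-dimensional Banach space. If $\dim E\ge4$, then
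\[
\pi_p(E)\le\|P\|\,\pi_p(E_0)+3\qquad \mbox{ and }\qquad c_Z(E)\le49\,c_Z(E_0).
\]
If $\dim E\le3$, then $\pi_p(E)\le3$ and $c_Z(E)\le9$.
\end{lemma}
\begin{proof}
Let $\dim E\ge4$. For a finite family $\{z_i\}\subseteq E$, we have
\[
\|z_i\|\le\|Pz_i\|+\sum_{k=1}^3|e_k^*(z_i)|\qquad \mbox{ and }\qquad w_p(\{Pz_i\})\le\|P\|\,w_p(\{z_i\}).
\]
The first estimate then follows from Minkowski's inequality.

For the second one, let $c>c_Z(E_0)$. Every finite-dimensional subspace of $E$ lies in $\mathbb{R}^3\times E_1$, for some finite-dimensional $E_1\subseteq E_0$. Take a linear map $T:E_1\to Z$ with $\|x\|\le\|Tx\|\le c\,\|x\|$. We choose an Auerbach basis of a three-dimensional subspace of $Z/T(E_1)$. Since $T(E_1)$ is finite-dimensional, this basis lifts to unit vectors $\zeta_1,\zeta_2,\zeta_3\in Z$. For $z=(b,x)\in\mathbb{R}^3\times E_1$, we set
\[
\widetilde Tz=\sum_{k=1}^3b_k\,\zeta_k+Tx.
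\]
By \eqref{split}, we have $\|\widetilde Tz\|\le(3+4\,c)\,\|z\|\le7\,c\,\|z\|$. By passing to the quotient, we get $|b|\le\|\widetilde Tz\|$, and therefore $\|x\|\le\|Tx\|\le4\,\|\widetilde Tz\|$. Thus $\|z\|\le7\,\|\widetilde Tz\|$, which proves that $c_Z(E)\le49\,c$.

Finally, let $\dim E\le3$. The coordinates $b_k$ in an Auerbach basis satisfy $\max_k|b_k|\le\|z\|\le\sum_k|b_k|$. This gives $\pi_p(E)\le3$. By mapping this basis to an Auerbach basis of a subspace of $Z$, we also get $c_Z(E)\le9$.
\end{proof}

\end{document}
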